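\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\tip}{tip}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Zeroes of the disjointness gap and geodesic networks\\ at all times in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The disjointness gap $\G(p;q)$ in the directed landscape is the length lost when two paths from $p$ to $q$ are forbidden to touch. Dauvergne and Pankratz showed that, between two fixed times, the local minima and zeroes of $\G$ identify which of seven geodesic networks joins a pair of points. They asked for an extension to varying times, where all $27$ networks occur. We give one. Simultaneously for all $p,q$, a finite rule recovers the network from $p$ to $q$, with its planar order and the positions of its branch points, from the zero sets of $\G(p;\cdot)$ and $\G(\cdot;q)$. We also show that the fixed-time correspondence does not itself extend to all times: it fails on a set of time pairs of Hausdorff dimension exactly $4/3$. We give a replacement which uses only the zeroes of one gap sheet and has no exceptional times.
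\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Planar random metrics in the Kardar--Parisi--Zhang class are expected to share a single scaling limit, the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. This has been proved for several solvable models, see for instance \cite{DV}. The landscape is a random continuous function $\L$ on
$$
\R^4_\uparrow=\{u=(p;q)=(x,s;y,t):s<t\}
$$
satisfying $\L(p;q)\ge\L(p;v)+\L(v;q)$. A \textbf{path} is a continuous function $\pi:[s,t]\to\R$. Writing $\bar\pi(r)=(\pi(r),r)$, its length is
$$
\|\pi\|=\inf_{k}\ \inf_{s=r_0<\dots<r_k=t}\ \sum_{i=1}^k\L(\bar\pi(r_{i-1});\bar\pi(r_i)).
$$
A path from $p$ to $q$ of length $\L(u)$ is a \textbf{$u$-geodesic}. There are always leftmost and rightmost $u$-geodesics, denoted $\pi_L$ and $\pi_R$.

The union $\Gamma(u)$ of the graphs of all $u$-geodesics is the \textbf{geodesic network} of $u$. Dauvergne \cite{D27} proved that it is a finite directed graph, and that exactly $27$ graphs occur up to isomorphism and time reversal. Each vertex other than $p,q$ is a \textbf{split} (one edge in, two out) or a \textbf{merge} (two in, one out), and the degrees $\deg p,\deg q$ are at most $3$. As in \cite{DP}, the \textbf{network type} records this graph together with the left-to-right order of its geodesics.

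The \textbf{disjointness gap} is
$$
\G(u)=2\L(u)-\sup\big(\|\tau_1\|+\|\tau_2\|\big),
$$
with the supremum over paths $\tau_1,\tau_2$ from $p$ to $q$ such that $\tau_1<\tau_2$ on $(s,t)$. It is nonnegative, and vanishes exactly when there are two $u$-geodesics that are disjoint on $(s,t)$.

Dauvergne and Pankratz \cite{DP} related networks to the \textbf{gap sheet} $G_{s,t}(x,y)=\G(x,s;y,t)$. Let $Z_{s,t}$ be its zero set. Call $(x,y)\in Z_{s,t}$ \textbf{left-isolated} if it is not a limit of zeroes in $(-\infty,x)\times(y,\infty)$, and \textbf{right-isolated} if it is not a limit of zeroes in $(x,\infty)\times(-\infty,y)$. When $\G(u)=0$, a \textbf{rightward bridge} is a $u$-geodesic that equals $\pi_L$ near time $s$ and $\pi_R$ near time $t$. A \textbf{leftward bridge} is defined with $L,R$ exchanged. Their main theorem \cite[Theorem 1.1]{DP} says that for \emph{fixed} $s<t$, almost surely, each of the seven types in Table \ref{T:dict} occurs exactly where the gap sheet has the listed feature. No other types occur between fixed times.

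\begin{table}[h]
\centering\small
\begin{tabular}{lcll}
\toprule
Type & $(\deg p,\deg q)$ & Two disjoint geodesics? & Feature of $G_{s,t}$ at $(x,y)$\\
\midrule
I & $(1,1)$ & no & positive, local minimum in neither variable\\
IIa & $(1,2)$ & no & positive, local minimum in $y$ only\\
IIb & $(2,1)$ & no & positive, local minimum in $x$ only\\
III & $(2,2)$ & no & positive, local minimum in each variable\\
IV & $(2,2)$ & yes, with no bridge & zero, neither left- nor right-isolated\\
Va & $(2,2)$ & yes, with a rightward bridge & zero, left-isolated only\\
Vb & $(2,2)$ & yes, with a leftward bridge & zero, right-isolated only\\
\bottomrule
\end{tabular}
\caption{The fixed-time correspondence of \cite{DP}.}\label{T:dict}
\end{table}

The first open problem in \cite{DP} is to extend this correspondence to varying times and all $27$ networks. Our main theorem does so using only the set where $\G$ vanishes.

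A \textbf{backward cell} of $q=(y,t)$ is a connected component $C$ of the open set
$$
\{v\in\R\times(-\infty,t):\G(v;q)>0\}.
$$
If $C$ has points at times arbitrarily close to $t$, set $\tip C=q$. Otherwise the closure $\bar C$ has a unique latest point (Lemma \ref{L:cells}), which we call $\tip C$. A point $v$ earlier than $q$ is \textbf{attached} to $C$ if $v\in\bar C\setminus\{\tip C\}$. The \textbf{forward cells} of $p$ are the components of $\{w:\G(p;w)>0\}$. Their tips and attached points are defined in the same way, with time reversed.

\begin{theorem}\label{T:main}
Almost surely, the following holds for all $u=(p;q)\in\R^4_\uparrow$. Let $S$ be the set of points other than $q$ that can be reached from $p$ by one or more moves of the following kind: go from a point to the tip of a backward cell of $q$ to which it is attached. Let $M$ be the set of points other than $p$ reached from $q$ in the same way, using forward cells of $p$. Put $V=\{p,q\}\cup S\cup M$.
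\begin{enumerate}
\item $S$ is the set of splits of $\Gamma(u)$, and $M$ is the set of merges.
\item The edges ending in $S\cup\{q\}$ are in bijection with the backward cells $C$ of $q$ to which some point of $V$ is attached. The edge for $C$ runs inside $C$, from the latest such point to $\tip C$.
\item Each $m\in M$ lies in a backward cell $C$ of $q$ and is attached to exactly two forward cells of $p$. For each of these two cells $B$, one edge runs inside $B$ to $m$. It starts at the latest point of $V\cap(B\cup\{\tip B\})$ that is attached to $C$.
\item Cells meet horizontal lines in intervals. The edges entering a vertex have the same left-to-right order as their cells in parts 2 and 3, read on a line just below that vertex.
\end{enumerate}
In particular, the zero sets of $\G(p;\cdot)$ and $\G(\cdot;q)$ determine the network type of $u$.
\end{theorem}

For example, in type IIa the point $p$ lies inside a backward cell whose tip is the split. The split is attached to two further cells, both with tip $q$. These three cells give the three edges.

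\subsection{Three disjoint geodesics}

The obstacle singled out in \cite{DP} is telling two disjoint geodesics from three. Once the times may vary, the two-path gap suffices for this.

\begin{corollary}\label{C:three}
Almost surely, for all $u=(p;q)$, there are three $u$-geodesics that are pairwise disjoint on $(s,t)$ if and only if $p$ is attached to three backward cells of $q$ and $q$ is attached to three forward cells of $p$.
\end{corollary}

\subsection{A single gap sheet}

Table \ref{T:dict} uses one sheet to detect bridges, and to detect whether each endpoint has degree greater than one. We show that the zero set of that sheet does both, for every pair of times and every network.

\begin{theorem}\label{T:sheet}
Almost surely, the following holds for all $u=(x,s;y,t)\in\R^4_\uparrow$, with $Z=Z_{s,t}$.
\begin{enumerate}
\item Suppose $(x,y)\in Z$. Then $u$ has a rightward bridge if and only if $(x,y)$ is left-isolated, and a leftward bridge if and only if $(x,y)$ is right-isolated.
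\item Suppose $(x,y)\notin Z$. Let $x^-<x<x^+$ be the nearest zeroes of $G_{s,t}(\cdot,y)$, when they exist. Then $\deg q\ge2$ if and only if $(x^+,y)$ exists and is left-isolated, or $(x^-,y)$ exists and is right-isolated.
\item Suppose $(x,y)\notin Z$. Let $y^-<y<y^+$ be the nearest zeroes of $G_{s,t}(x,\cdot)$, when they exist. Then $\deg p\ge2$ if and only if $(x,y^+)$ exists and is right-isolated, or $(x,y^-)$ exists and is left-isolated.
\end{enumerate}
\end{theorem}

Even at fixed times, this gives a new description of types I--III, with no reference to local minima. At general times the local minimum criterion is false, and we can say how often. Let $\E$ be the set of pairs $s<t$ for which one of the seven equivalences in Table \ref{T:dict} fails at some $(x,y)$. The theorem of \cite{DP} says that a fixed pair almost surely avoids $\E$. We write $\dim$ for Hausdorff dimension, in the Euclidean metric unless another is specified.

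\begin{theorem}\label{T:exc}
\quad
\begin{enumerate}
\item Almost surely, $\dim\E=4/3$.
\item For each fixed $s$, almost surely, $\dim\{t:(s,t)\in\E\}=1/3$.
\item For $p\in\R^2$, let $E_p$ be the set of times $t$ for which there is a $y$ such that $(p;y,t)$ has type \textup{IIa} but $y$ is not a local minimum of $\G(p;\cdot,t)$. Almost surely, $\dim E_p=1/3$ for every $p$.
\end{enumerate}
\end{theorem}

By part 3, the failure is not only due to the appearance of new networks. It already occurs for the simplest network with two geodesics.

\subsubsection*{Related work and a note on the proofs}

Bates, Ganguly and Hammond \cite{BaGH} studied $Z_{0,1}$ and identified it with the support of the shock measure. The additivity argument in Section \ref{S:sheet} comes from that identification. The landscape can be measurably reconstructed from various kinds of geometric data \cite{DIso,RVtrees}, so the content of Theorem \ref{T:main} is the explicit finite rule, and the fact that it needs only two slices of the zero set. Rassoul-Agha and Sweeney \cite{RS} recently extended the list of semi-infinite networks in \cite{DP} to all starting times, and located these networks relative to the instability graph. Their stability islands are similar in spirit to our cells, but are defined from Busemann functions.

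As in \cite{DP}, we fix a list of almost sure properties and then argue deterministically. The only further probabilistic step is Proposition \ref{P:upper}, which implements the principle from \cite{D27} that one tie between path lengths costs one dimension. Section \ref{S:minima} adapts the path surgery of \cite[Sections 3 and 4]{DP}. For the lower bound in Theorem \ref{T:exc}, we follow $\G(p;\cdot)$ along a competition interface, an object studied in \cite{RV,BhaDual}. Bounding the dimension of an exceptional set from below by means of a H\"older function is a familiar device here \cite{BGH,GZ}. Bhatia \cite{BhaStars} found the dimension $1/3$ for a different set, the $2$-star times along a geodesic.

\subsubsection*{Future directions}

The rule in Theorem \ref{T:main} is not local, since it uses zeroes far from $u$. We do not determine how much of the network type can be read from $\G$ on an arbitrarily small neighbourhood of $u$, or how much more than Theorem \ref{T:sheet} can be read from one sheet. We also do not treat semi-infinite networks.

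\subsubsection*{Outline of the paper}

Section \ref{S:background} lists the results we import. Section \ref{S:cells} proves Theorem \ref{T:main} and Corollary \ref{C:three}, and Section \ref{S:sheet} proves Theorem \ref{T:sheet}. Section \ref{S:minima} characterizes local minima at all times, and Section \ref{S:exc} proves Theorem \ref{T:exc}.

\subsubsection*{Common notation}

Unless stated otherwise, $u=(p;q)=(x,s;y,t)$. Concatenation of paths is written $\oplus$. Edges of a network do not include their endpoints. Local minima are not required to be strict.

\section{Background}\label{S:background}

\subsection{Optimizers and stars}

Let $\mathbf x=(x_1\le x_2)$ and $\mathbf y=(y_1\le y_2)$. A \textbf{disjoint pair} from $(\mathbf x,s)$ to $(\mathbf y,t)$ consists of paths $\tau_i$ from $(x_i,s)$ to $(y_i,t)$ with $\tau_1<\tau_2$ on $(s,t)$. Let $\L_2(\mathbf x,s;\mathbf y,t)$ be the supremum of their total length. A pair attaining it is an \textbf{optimizer}. As an endpoint of a pair, $p=(x,s)$ stands for $((x,x),s)$. Thus $\G=2\L-\L_2$.

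For a path $\pi$ from $p$ to $q$, put $\loss(\pi)=\L(p;q)-\|\pi\|\ge0$. The loss of a pair is the sum of the two losses, so $\G(u)$ is the least loss of a disjoint pair for $u$. Length is additive under concatenation, which has two consequences. Restricting a path to a subinterval does not increase its loss. If a path from $p$ ends on a $(p;q)$-geodesic, then continuing it along that geodesic to $q$ leaves its loss unchanged.

A point $q=(y,t)$ is a \textbf{backward $k$-star} if $k$ geodesics on some interval $[r,t]$ end at $q$ and are pairwise disjoint on $[r,t)$. Forward stars are defined symmetrically. We use the metric $d((x,s),(y,t))=|x-y|^{1/2}+|s-t|^{1/3}$ on $\R^2$, and the sum of two such distances on $\R^4_\uparrow$. Hausdorff dimension in these metrics is written $\dim_d$.

\subsection{The almost sure set}

Let $\Omega$ be a probability one event on which the following properties and their time reversals hold. We work on $\Omega$ from now on.

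\begin{enumerate}[label=\textbf{P.\arabic*},ref=P.\arabic*]
\item\label{P:opt} \emph{Optimizers and regularity.} Optimizers exist between all endpoints, and $\L_2$ is continuous. The functions $\L$ and $\G$ are locally $\theta$-H\"older for $d$, for every $\theta<1$. See \cite[Proposition 10.5]{DOV} and \cite[Section 1.5]{DZ}.

\item\label{P:mono} \emph{Ordering.} Leftmost and rightmost geodesics exist, and each is nondecreasing in the spatial coordinates of its endpoints \cite[Lemmas 7.6, 7.7]{DZ}. Note that a restriction of a leftmost geodesic is leftmost, and likewise for rightmost geodesics.

\item\label{P:comp} \emph{Compactness.} Suppose $u_n\to u\in\R^4_\uparrow$ and $\pi_n$ is a $u_n$-geodesic. Along a subsequence, the graphs of $\pi_n$ converge in the Hausdorff metric to the graph of a $u$-geodesic $\pi$, and $\pi_n=\pi$ on any given compact subset of $(s,t)$ for large $n$. See \cite[Lemma 3.1]{DSV} and \cite[Proposition 3.5]{D27}.

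\item\label{P:bub} \emph{No bubbles.} If $\pi$ is a geodesic on $[s,t]$ and $[s',t']\subset(s,t)$, then $\pi|_{[s',t']}$ is the only geodesic between its endpoints. See \cite[Theorem 1]{BhaDual} or \cite[Lemma 3.3]{D27}.

\item\label{P:net} \emph{Networks and stars.} Every network is a finite graph whose vertices other than $p,q$ have degree $3$. There are no $4$-stars, and the set of $3$-stars has $\dim_d=2$. The set of $u$ whose network consists of three edges from $p$ to $q$ has $\dim_d=2$. See \cite[Theorems 1.1, 1.2, 1.5]{D27}.

\item\label{P:shape} \emph{Shape.} There is a random constant $K$ such that for all $u$,
$$
\Big|\L(u)+\frac{(x-y)^2}{t-s}\Big|\le K(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|u\|_2+2)}{t-s}\Big)\log^{2/3}(\|u\|_2+2).
$$
See \cite[Corollary 10.7]{DOV}.

\item\label{P:min} \emph{Minimum formula.} For all $p=(x,s)$, $t>s$ and $y_1\le y_2$, the least loss of a disjoint pair from $p$ to $((y_1,y_2),t)$ is $\min_{y\in[y_1,y_2]}\G(p;y,t)$. For $p=(0,0)$ and $t=1$ this is \cite[Corollary 1.9 and Proposition 5.9]{DZ}. It extends to rational $p,t$ by translation and scale invariance, and then to all $p,t$ by continuity.

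\item\label{P:pinch} \emph{No pinching.} For all $p,v,q$ in strictly increasing time order, $\L_2(p;v)+\L_2(v;q)<\L_2(p;q)$. The weak inequality is the triangle inequality for $\L_2$. If equality held, concatenating two optimizers would give a weak optimizer, in the sense of \cite[Appendix A]{DP}, whose paths touch at $v$. By \cite[Theorem A.1]{DP}, the paths of a weak optimizer never touch at an interior time.
\end{enumerate}

\subsection{Germs and gates}

By \ref{P:bub}, two geodesics ending at $q$ either agree near time $t$ or are strictly ordered on some interval $(t-\ep,t)$. In the first case they have the same \textbf{germ} at $q$. The germs at $q$ are ordered from left to right, and by \ref{P:net} there are at most three. Germs of geodesics starting at $p$ are defined in the same way. Again by \ref{P:bub},
\begin{equation}\label{E:germs}
\text{a $u$-geodesic is determined by its germ at $p$ and its germ at $q$.}
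\end{equation}
Let $J_q(v)$ be the set of germs at $q$ of the $(v;q)$-geodesics. In $\Gamma(p;q)$ we have $\deg q=|J_q(p)|$.

A \textbf{gate} for $u$ is a point other than $p,q$ that lies on every $u$-geodesic. If $c$ is a gate, the $u$-geodesics are exactly the concatenations of a $(p;c)$-geodesic and a $(c;q)$-geodesic.

\begin{lemma}\label{L:gate}
We have $\G(u)>0$ if and only if $u$ has a gate. A gate for $u$ is a gate for all $u'$ sufficiently close to $u$. If $\G(u)=0$, then $u$ does not have bridges in both directions.
\end{lemma}

\begin{proof}
By \ref{P:opt}, $\G(u)=0$ if and only if there is a disjoint pair of geodesics. This is equivalent to $\pi_L<\pi_R$ on $(s,t)$, and hence to the absence of a gate. The second claim follows from \ref{P:comp}. For the third, two opposite bridges would cross at an interior point. Exchanging their continuations there gives $\pi_L$ and $\pi_R$ by \eqref{E:germs}, so the crossing point would be a gate.
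\end{proof}

In particular, a network with $\deg p,\deg q\le2$ has exactly one of the seven types in Table \ref{T:dict}.

\section{Networks at all times}\label{S:cells}

We state the results of this section for backward cells, and also use their time reversals.

Suppose $\G(v;q)>0$. The gates for $(v;q)$ are the interior points where the leftmost and rightmost geodesics agree. If $|J_q(v)|\ge2$, there is a last gate, which we call $a(v)$. If $|J_q(v)|=1$, the gates accumulate at $q$, and we put $a(v)=q$. The first lemma shows that this point is visible in the zero set of $\G(\cdot;q)$.

\begin{lemma}\label{L:cells}
Let $C$ be a backward cell of $q$.
\begin{enumerate}
\item The set $J_q(v)$ and the point $a=a(v)$ do not depend on $v\in C$. Every geodesic from $v\in C$ to $q$ stays in $C$ until it reaches $a$.
\item If $v\in\bar C\setminus\{a\}$ is earlier than $q$, then some $(v;q)$-geodesic passes through $a$ and lies in $C$ strictly between $v$ and $a$. The tip of $C$ is well defined and equals $a$.
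\item The intersection of $C$ with any horizontal line is an interval. If $a\ne q$, then no other backward cell of $q$ has tip $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} Let $c$ be a gate for $(v;q)$. Then $J_q(v)=J_q(c)$, and the gates for $(v;q)$ later than $c$ are the gates for $(c;q)$. So $c$ determines both $J_q(v)$ and $a(v)$. By Lemma \ref{L:gate} these are locally constant on $C$, and hence constant.

Let $w$ be a point before $a$ on a $(v;q)$-geodesic. Some gate for $(v;q)$ is later than $w$, and it is also a gate for $(w;q)$. So $\G(\cdot;q)>0$ along the geodesic before $a$, and this part of the geodesic lies in $C$.

\emph{Part 2.} Take $v_n\in C$ with $v_n\to v$, and $(v_n;q)$-geodesics $\pi_n$. Let $\pi$ be a subsequential limit as in \ref{P:comp}. Each $\pi_n$ passes through $a$, so $\pi$ does too. Since $a\ne v$, the point $a$ is strictly later than $v$. Any point of $\pi$ strictly between $v$ and $a$ lies on some $\pi_n$, and so belongs to $C$ by part 1.

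By part 1, $a\in\bar C$. If $a=q$, then $C$ has points at times arbitrarily close to $t$. If $a\ne q$, then $C$ lies before the time of $a$, and we have just shown that all other points of $\bar C$ are strictly earlier than $a$. In both cases $\tip C=a$.

\emph{Part 3.} Suppose $v_1,v_2$ lie on a horizontal line, and $(v_1;q)$, $(v_2;q)$ have a common gate $c$. By \ref{P:mono}, $c$ is a gate for $(v;q)$ for every $v$ between $v_1$ and $v_2$. So the segment joining them lies in one cell.

Any two points of $C$ have a common gate. If $a\ne q$ we may take $a$. If $a=q$, all of their finitely many geodesics have the same germ at $q$, and we take a point close to $q$. This proves the first claim. Two cells with the same tip $a\ne q$ both meet a horizontal line just below $a$, by part 1. Their points on this line have the common gate $a$, so the cells coincide.
\end{proof}

Next we locate the edges of a network among the cells.

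\begin{lemma}\label{L:edges}
Let $u=(p;q)\in\R^4_\uparrow$.
\begin{enumerate}
\item Each edge $e$ of $\Gamma(u)$ lies in one backward cell $C(e)$ of $q$. Its tip is the first split reached by following the network forward from $e$, or $q$ if there is none. A merge lies in the same backward cell as its three edges.
\item A vertex $w\ne q$ is attached to a backward cell $C$ if and only if $C=C(e)$ for an edge $e$ leaving $w$. The two edges leaving a split lie in different backward cells.
\item Let $B(e)$ be the forward cell of $p$ containing $e$. The map $e\mapsto(B(e),C(e))$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\Gamma(u)\setminus\{q\}$, the $(v;q)$-geodesics are exactly the paths from $v$ to $q$ in $\Gamma(u)$. By \ref{P:bub}, two paths that leave a split along different edges do not meet again before $q$.

\emph{Part 1.} Suppose $v\in\Gamma(u)\setminus\{p,q\}$ is not a split. All $(v;q)$-geodesics coincide until they reach a split or $q$. Hence $\G(v;q)>0$, and $a(v)$ is that split or $q$. The claims follow from connectedness and Lemma \ref{L:cells}.

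\emph{Part 2.} If $e$ leaves $w$, then $w$ is in the closure of $C(e)$ and is earlier than its tip. The converse is Lemma \ref{L:cells}.2. The two edges leaving a split lead to disjoint sets of germs at $q$, so their cells differ by Lemma \ref{L:cells}.1.

\emph{Part 3.} Suppose $B(e)=B(e')$ and $C(e)=C(e')$. Let $\pi$ be a $u$-geodesic through $e$, and let $v\in e'$. By Lemma \ref{L:cells}.1, some $(v;q)$-geodesic has the same germ at $q$ as $\pi$. Similarly, some $(p;v)$-geodesic has the same germ at $p$ as $\pi$. Their concatenation is a $u$-geodesic, so it equals $\pi$ by \eqref{E:germs}. Thus $e$ and $e'$ both lie on $\pi$.

If $e\ne e'$, a vertex of $\pi$ separates them. If this vertex is a split, then $C(e)$ and $C(e')$ have different tips by part 1. If it is a merge, then $B(e)$ and $B(e')$ have different tips. Either case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
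\emph{Part 1.} By Lemma \ref{L:edges}, a move from a vertex $w$ consists of choosing an edge leaving $w$ and following the network to the next split, or to $q$. Every split lies on a geodesic from $p$, so $S$ is the set of splits. The argument for $M$ is symmetric.

\emph{Part 2.} If an edge $e$ ends in $S\cup\{q\}$, then it ends at $\tip C(e)$, and its initial vertex is attached to $C(e)$. At most one edge in a given cell $C$ ends at $\tip C$. Indeed, a split has only one incoming edge, and if $\tip C=q$ then all geodesics from $C$ to $q$ have the same germ at $q$.

Now let $w\in V$ be attached to $C$. By Lemma \ref{L:edges}, a path of the network runs inside $C$ from $w$ to $\tip C\in S\cup\{q\}$. So $C$ contains exactly one edge $e$ ending at its tip, which proves the bijection. The path from $w$ ends with $e$, so $w$ is either the initial vertex of $e$ or strictly earlier than it.

\emph{Part 3.} By Lemma \ref{L:edges} and its time reversal, $m$ and its two incoming edges lie in one backward cell $C$. These two edges lie in different forward cells, which are exactly the forward cells to which $m$ is attached.

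Let $e$ be one of the two edges, let $w$ be its initial vertex, and put $B=B(e)$. Let $W$ be the set of points of $V\cap(B\cup\{\tip B\})$ attached to $C$. If $w$ is a split then $w\in B$, and otherwise $w=\tip B$. Since $w$ is attached to $C(e)=C$, we have $w\in W$.

It suffices to show that $W\subset\{p,w\}$. Let $w'\in W\setminus\{p\}$, and choose an edge $e'$ leaving $w'$ with $C(e')=C$. If $w'\in B$, then $B(e')=B$ because $B$ is open. If $w'=\tip B$, then $w'$ is a merge, by the time reversal of Lemma \ref{L:edges}.1 applied to $e$. In that case $B(e')$ also has tip $w'$, so $B(e')=B$ by Lemma \ref{L:cells}.3. In both cases Lemma \ref{L:edges}.3 gives $e'=e$, and so $w'=w$.

\emph{Part 4.} The edges entering a vertex lie in distinct cells by parts 2 and 3. These cells meet a horizontal line in disjoint intervals by Lemma \ref{L:cells}.3, which gives the claim.

Finally, two $u$-geodesics satisfy $\pi\le\pi'$ exactly when, at every vertex they enter along different edges, the edge of $\pi$ is on the left. So parts 1--4 determine the network type.
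\end{proof}

\begin{proof}[Proof of Corollary \ref{C:three}]
If the first edges of two geodesics lie in the same backward cell $C$, then both geodesics use the edge assigned to $C$ in Theorem \ref{T:main}.2. So three disjoint geodesics start in three different backward cells, and $p$ is attached to each. The argument for $q$ is symmetric.

Conversely, suppose that $p$ and $q$ are each attached to three cells, but there are no three disjoint geodesics. Interior vertices have degree $3$, so edge-disjoint geodesics are disjoint on $(s,t)$. By Menger's theorem there is a set $F$ of at most two edges such that every geodesic uses an edge of $F$.

If every geodesic reached $F$ before reaching a split, then every edge $e$ leaving $p$ would have $C(e)\in\{C(f):f\in F\}$, and $p$ would be attached to at most two cells. So some split $v$ can be reached from $p$ without using $F$. Each branch at $v$ must lead to an edge of $F$, and by \ref{P:bub} the two branches lead to different edges $f_1,f_2$. Symmetrically, some merge $m$ can be reached from both $f_1$ and $f_2$. This gives two different geodesics from $v$ to $m$, contradicting \ref{P:bub}.
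\end{proof}

\section{The zero set of a single sheet}\label{S:sheet}

Given $u$, choose $\ep\in(0,(t-s)/2)$ so that $\Gamma(u)$ has no vertex at a time in $(s,s+\ep]\cup[t-\ep,t)$. By \ref{P:comp}, if $(x',y')$ is close to $(x,y)$, then every $(x',s;y',t)$-geodesic $\sigma$ agrees with a $u$-geodesic on $[s+\ep,t-\ep]$. In particular $\pi_L\le\sigma\le\pi_R$ there. By the intermediate value theorem,
\begin{equation}\label{E:meet}
\begin{split}
x'<x\quad&\Longrightarrow\quad \sigma\text{ meets }\pi_L\text{ at a time in }(s,s+\ep],\\
y'>y\quad&\Longrightarrow\quad \sigma\text{ meets }\pi_R\text{ at a time in }[t-\ep,t).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sheet}]
\emph{Part 1.} By symmetry we only treat rightward bridges. Suppose $\pi$ is one. We use the bubble argument of \cite[Lemma 5.2]{DP}. The bridge equals $\pi_L$ on $[s,s+\ep]$ and $\pi_R$ on $[t-\ep,t]$. If $x'<x$ and $y'>y$ are close to $x$ and $y$, then by \eqref{E:meet} and \ref{P:bub}, every $(x',s;y',t)$-geodesic equals $\pi$ on $[s+\ep,t-\ep]$. So $(x',s;y',t)$ has a gate, and $(x,y)$ is left-isolated.

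Conversely, suppose that an open rectangle $(x',x)\times(y,y')$ contains no zero. Write $f=\L(\cdot,s;\cdot,t)$. By Lemma \ref{L:gate}, each point of the rectangle has a neighbourhood with a common gate $c$. On that neighbourhood, $f=\L(\cdot,s;c)+\L(c;\cdot,t)$ is a sum of functions of one variable. So the rectangular increments of $f$ vanish locally. Subdividing compact subrectangles and then using continuity gives
\begin{equation}\label{E:add}
f(x',y')+f(x,y)=f(x',y)+f(x,y').
\end{equation}
Let $\sigma$ be an $(x',s;y',t)$-geodesic. It starts to the left of $\pi_L$ and ends to the right of $\pi_R$. So there are times $s<r_1\le r_2<t$ with $\sigma(r_1)=\pi_L(r_1)$ and $\sigma(r_2)=\pi_R(r_2)$. Exchanging the continuations of $\sigma$ and $\pi_L$ at time $r_1$ gives a path from $x'$ to $y$ and a path from $x$ to $y'$. Their total length is the left side of \eqref{E:add}, so both are geodesics. In particular, $\pi_L|_{[s,r_1]}\oplus\sigma|_{[r_1,r_2]}$ is a geodesic from $p$ to $\bar\pi_R(r_2)$. Continuing it along $\pi_R$ gives a rightward bridge.

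\emph{Part 2.} Let $C$ be the backward cell of $q$ containing $p$, and let $J=J_q(p)$. Suppose first that $x^+$ exists. Let $\pi^+_L,\pi^+_R$ be the extreme geodesics for $u^+=(x^+,s;q)$. We claim that
\begin{equation}\label{E:claim}
(x^+,y)\text{ is left-isolated}\iff\text{the germ of $\pi_R^+$ at $q$ belongs to }J.
\end{equation}
Choose $\ep$ as above for $u^+$, and set $c=\bar\pi_L^+(s+\ep)$. Take $x'\in(x,x^+)$ close to $x^+$, so that $(x',s)\in C$. By \eqref{E:meet}, every $(x',s;q)$-geodesic meets $\pi_L^+$ at a time in $(s,s+\ep]$. From then on it lies in $\Gamma(u^+)$, so it passes through $c$. Hence $c$ is a gate for $(x',s;q)$, and $J=J_q(c)$. The germ of $\pi_R^+$ belongs to $J_q(c)$ exactly when $u^+$ has a rightward bridge. So \eqref{E:claim} follows from part 1.

The germ of $\pi_L^+$ at $q$ also belongs to $J_q(c)=J$. It differs from the germ of $\pi_R^+$, because $\G(u^+)=0$. Thus $|J|\ge2$ if $(x^+,y)$ is left-isolated. Symmetrically, $|J|\ge2$ if $(x^-,y)$ is right-isolated.

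Conversely, suppose $|J|\ge2$. There are at most three germs at $q$, so $J$ contains the leftmost or the rightmost of them. By symmetry, assume it contains the rightmost. The tip $a$ of $C$ has time coordinate $r\in(s,t)$, and
$$
\L(x',s;q)=\L(x',s;a)+\L(a;q)\qquad\text{whenever }(x',s)\in C.
$$
By \ref{P:shape}, as $x'\to\infty$ the two sides are asymptotic to $-x'^2/(t-s)$ and $-x'^2/(r-s)$. So $(x',s)\notin C$ for large $x'$, and $x^+$ exists. By \ref{P:mono} we have $\pi_R^+\ge\pi_R$, so $\pi_R^+$ has the rightmost germ at $q$. By \eqref{E:claim}, $(x^+,y)$ is left-isolated.

\emph{Part 3.} This is the time reversal of part 2. Reversing time exchanges the two coordinates of the sheet, and so exchanges left- and right-isolated zeroes.
\end{proof}

\section{Local minima at all times}\label{S:minima}

We first record a standard exchange argument.

\begin{lemma}\label{L:widen}
Let $\sigma$ be a path and $\pi$ a geodesic, both on $[s,t]$. If $\sigma\le\pi$ at times $s$ and $t$, then $\|\sigma\wedge\pi\|\ge\|\sigma\|$. If $\sigma\ge\pi$ at these times, then $\|\sigma\vee\pi\|\ge\|\sigma\|$.
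\end{lemma}

\begin{proof}
In the first case, $\{\sigma>\pi\}$ is a countable union of open intervals at whose endpoints $\sigma=\pi$. Replacing $\sigma$ by $\pi$ on the first $n$ intervals does not decrease its length, and the resulting paths converge pointwise to $\sigma\wedge\pi$. Length is an infimum of functionals that are continuous under pointwise convergence, so it is upper semicontinuous. The second case is symmetric.
\end{proof}

\begin{prop}\label{P:minima}
For every $u$, the point $y$ is a local minimum of $g=\G(p;\cdot,t)$ if and only if
\begin{equation}\label{E:star}
\text{in every optimizer for $u$, each path agrees with some $u$-geodesic near time $t$.}
\end{equation}
This fails if $\deg q=1$. It holds if $\deg q=3$, or if $\deg q=2$ and $q$ is not a backward $3$-star.
\end{prop}

\begin{proof}
Suppose $y$ is a local minimum, and let $\tau$ be an optimizer for $u$. Choose $y'>y$ with $g\ge g(y)$ on $[y,y']$. Let $\pi$ be a $(p;y',t)$-geodesic, and let $c\in[s,t)$ be the last time at which $\pi=\tau_2$. Put
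$$
\eta=\tau_2|_{[s,c]}\oplus\pi|_{[c,t]},\qquad\zeta=\pi|_{[s,c]}\oplus\tau_2|_{[c,t]}.
$$
Then $\loss(\eta)+\loss(\zeta)=\loss(\tau_2)$. Since $\eta\ge\tau_2$, the pair $(\tau_1,\eta)$ is disjoint. By \ref{P:min},
$$
g(y)=\min_{[y,y']}g\le\loss(\tau_1)+\loss(\eta)=g(y)-\loss(\zeta).
$$
So $\zeta$ is a $u$-geodesic, and it agrees with $\tau_2$ near $t$. A symmetric argument applies to $\tau_1$, proving \eqref{E:star}. Since $\tau_1<\tau_2$ on $(s,t)$, condition \eqref{E:star} forces $\deg q\ge2$.

For the remaining claims we may therefore assume $\deg q\ge2$. Fix $r\in(s,t)$ with $\pi_L<\pi_R$ on $[r,t)$. Let $\sigma^n$ be an optimizer from $p$ to $((y-1/n,y+1/n),t)$. By Lemma \ref{L:widen}, we may assume $\sigma_1^n\le\pi_L$ and $\sigma_2^n\ge\pi_R$. On $[r,t]$, replace $\sigma_1^n$ by the leftmost geodesic with the same endpoints, and $\sigma_2^n$ by the rightmost one. By \ref{P:mono} the two inequalities are preserved, so $\sigma^n$ is still an optimizer. By \ref{P:min},
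\begin{equation}\label{E:loss}
\loss(\sigma^n)=\min_{[y-1/n,\,y+1/n]}g\le g(y).
\end{equation}
Hence $\L(p;\sigma_i^n(r),r)+\L(\sigma_i^n(r),r;\sigma_i^n(t),t)$ is bounded below, and $\sigma^n(r)$ is bounded by \ref{P:shape}. Pass to a subsequence along which $\sigma^n(r)\to\mathbf z$, and each $\sigma_i^n|_{[r,t]}$ converges as in \ref{P:comp} to a geodesic $\lambda_i$ from $(z_i,r)$ to $q$. Then
$$
\lambda_1\le\pi_L<\pi_R\le\lambda_2\quad\text{on }[r,t).
$$
The total length of $\sigma^n$ converges to $\L_2(u)$. By continuity,
$$
\L_2(u)\le\L_2(p;\mathbf z,r)+\|\lambda_1\|+\|\lambda_2\|.
$$
So an optimizer from $p$ to $(\mathbf z,r)$, followed by $(\lambda_1,\lambda_2)$, is an optimizer for $u$.

If \eqref{E:star} holds, the germs of $\lambda_1,\lambda_2$ therefore belong to $J_q(p)$. The same is true if $\deg q=3$, or if $q$ is not a backward $3$-star, because then $J_q(p)$ contains every germ at $q$. In each case the ordering above forces these germs to be those of $\pi_L$ and $\pi_R$. So for some $r'\in(r,t)$ and some $n$, we have $\sigma^n(r')=(\pi_L(r'),\pi_R(r'))$. The pair
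$$
\sigma^n|_{[s,r']}\oplus(\pi_L,\pi_R)|_{[r',t]}
$$
is a disjoint pair for $u$ with loss at most $\loss(\sigma^n)$. Thus $g(y)\le\loss(\sigma^n)$, and $y$ is a local minimum by \eqref{E:loss}.
\end{proof}

\section{Exceptional times}\label{S:exc}

\subsection{The upper bound}

We need the following standard slicing estimate.

\begin{lemma}\label{L:slice}
Let $Y$ be a separable metric space of dimension at most $\delta$, where $\delta\ge1$. Let $f:Y\to\R$ be locally $\theta$-H\"older for every $\theta<1$. Then $f^{-1}(c)$ has dimension at most $\delta-1$ for Lebesgue almost every $c$.
\end{lemma}

\begin{proof}
Fix $\ep\in(0,1)$. After a countable decomposition of $Y$, we may assume that $f$ is $(1-\ep)$-H\"older with constant $K$. Choose covers $(U_i^n)_i$ of $Y$ with $\sum_i(\diam U_i^n)^{\delta+\ep}\to0$. Each $f(U_i^n)$ lies in an interval $I_i^n$ of length at most $K(\diam U_i^n)^{1-\ep}$, so
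$$
\int_\R\sum_i(\diam U_i^n)^{\delta-1+2\ep}\,\mathbf 1(c\in I_i^n)\,dc\longrightarrow0.
$$
By Fatou's lemma, $f^{-1}(c)$ has dimension at most $\delta-1+2\ep$ for almost every $c$. Let $\ep\to0$ along a sequence.
\end{proof}

Let $X$ be the set of backward $3$-stars $q$ such that $\Gamma(p;q)$ has a split for some $p$. Let $T$ be the set of time coordinates of points of $X$.

\begin{prop}\label{P:upper}
Almost surely, $\dim_dX\le1$, and hence $\dim T\le1/3$.
\end{prop}

\begin{proof}
Let $q\in X$. By Lemma \ref{L:edges}, $q$ has a backward cell whose tip is not $q$. Cells are open, so $|J_q(p)|\ge2$ for some rational point $p$. Choose a rational time $r$ at which the extreme $(p;q)$-geodesics differ. Choose disjoint compact intervals $K_1\ni\pi_L(r)$ and $K_2\ni\pi_R(r)$ with rational endpoints, and put $k_1=\max K_1$, $k_2=\min K_2$ and $h=\L(p;\cdot,r)$. For $w\in\R\times(r,\infty)$, define
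$$
F_i(w)=\max_{z\in K_i}\big[h(z)-h(k_i)+\L(z,r;w)\big],\qquad D=F_1-F_2,\qquad\xi=h(k_2)-h(k_1).
$$
We have $F_i(q)+h(k_i)=\L(p;q)$ for $i=1,2$. Hence $q\in Y_r\cap D^{-1}(\xi)$, where $Y_r$ is the set of backward $3$-stars later than time $r$.

There are countably many choices of $(p,r,K_1,K_2)$. So it suffices to fix one and show that $\dim_d(Y_r\cap D^{-1}(\xi))\le1$ almost surely. This is a measurable event, since by \ref{P:comp} the set $Y_r$ is a countable union of random compact sets. It depends only on the landscape after time $r$ and on the increments of $h$ on the convex hull of $K_1\cup K_2$. These two objects are independent. The law of the second is absolutely continuous with respect to that of the increments of a Brownian motion of variance $2$, by \cite[Proposition 4.1]{CH}. We may therefore replace $h$ by an independent Brownian motion.

After this replacement, $\xi$ is a nondegenerate Gaussian variable independent of $(Y_r,D)$. By \ref{P:opt}, $D$ is locally $\theta$-H\"older for $d$ for every $\theta<1$, and by \ref{P:net}, $\dim_dY_r\le2$. Lemma \ref{L:slice} and Fubini's theorem give the required bound.

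Finally, the time coordinates of $w,w'$ differ by at most $d(w,w')^3$. So $\dim T\le\frac13\dim_dX$.
\end{proof}

Let $\hat T$ be the time-reversed analogue of $T$, defined using forward $3$-stars and merges. By symmetry, $\dim\hat T\le1/3$ almost surely. Let $N$ be the set of pairs $(s,t)$ for which some $\Gamma(x,s;y,t)$ consists of three edges from $p$ to $q$. By \ref{P:net} and the same projection bound, $\dim N\le2/3$.

\begin{lemma}\label{L:contain}
We have $\E\subset(\R\times T)\cup(\hat T\times\R)\cup N$. Also, $E_p\subset T$ for every $p$.
\end{lemma}

\begin{proof}
Let $(s,t)$ lie outside the union, and let $u=(x,s;y,t)$. Suppose $\deg q=3$. Since $t\notin T$, the network has no split. Counting edges gives $\deg q=\deg p+|S|-|M|$, so $\deg p=3$ and there is no merge. This contradicts $(s,t)\notin N$. Thus $\deg q\le2$, and symmetrically $\deg p\le2$. So $u$ has one of the seven types.

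If $\G(u)=0$, then Theorem \ref{T:sheet}.1 shows that the sheet has the feature listed for this type. Suppose $\G(u)>0$. If $\deg q=2$, the last gate is a split, so $q$ is not a backward $3$-star. By Proposition \ref{P:minima}, the sheet has a local minimum in $y$ exactly when $\deg q=2$. The same holds for $x$ and $\deg p$. So the sheet again has the listed feature. The seven features are mutually exclusive, and therefore $(s,t)\notin\E$.

For the second claim, a network of type IIa has a split. If $y$ is not a local minimum, then $q$ is a backward $3$-star by Proposition \ref{P:minima}, so $q\in X$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{P:lower}
On $\Omega$, $\dim E_p\ge1/3$ for every $p=(x,s)$.
\end{prop}

\begin{proof}
We construct a curve of points that are each reached from $p$ by several geodesics. Along it, $\G(p;\cdot)$ will be H\"older and nonconstant, but will take only countably many values at times outside $E_p$.

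\textbf{Step 1: a network with a split.} Follow any geodesic from $p$ for a short time. By the time reversal of Lemma \ref{L:edges}.1, we enter a forward cell with tip $p$. Choose a nondegenerate horizontal segment $I\times\{t\}$ in this cell. All networks from $p$ to this segment have $\deg p=1$.

Suppose that each point of the segment had a unique geodesic from $p$. By \ref{P:comp}, its position at any time $r\in(s,t)$ would be a locally constant function of the endpoint, and hence constant. This is impossible for $r$ close to $t$. So for some $q\in I\times\{t\}$, the first edge of $\Gamma(p;q)$ ends at a split $v$, say at time $r_0$. The extreme $(p;q)$-geodesics satisfy $\pi_L=\pi_R$ on $[s,r_0]$ and $\pi_L<\pi_R$ on $(r_0,t)$.

\textbf{Step 2: the interface.} For $r\in(r_0,t)$, the geodesics from $v$ to $\bar\pi_L(r)$ and to $\bar\pi_R(r)$ are unique by \ref{P:bub}. So the points $\bar\pi_L(r)$ lie in one forward cell $B$ of $v$, with tip $v$. By Lemma \ref{L:cells}.1, every geodesic from $v$ to a point of $B$ has the same germ at $v$ as $\pi_L$. In particular, the points $\bar\pi_R(r)$ lie in a different cell. Define
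$$
\gamma(r)=\sup\{z:(z,r)\in B\},\qquad r\in(r_0,t).
$$
By Lemma \ref{L:cells}.3, $\pi_L<\gamma<\pi_R$. Since $\bar\gamma(r)$ is a boundary point of $B$, we have $\G(v;\bar\gamma(r))=0$. So the leftmost and rightmost geodesics $\lambda_r,\rho_r$ from $v$ to $\bar\gamma(r)$ satisfy $\pi_L\le\lambda_r<\rho_r\le\pi_R$ on $(r_0,r)$. We claim that
\begin{equation}\label{E:squeeze}
\lambda_r\le\gamma\le\rho_r\quad\text{on }(r_0,r).
\end{equation}
By Lemma \ref{L:cells}.2, some geodesic from $v$ to $\bar\gamma(r)$ has its interior in $B$, which gives the first inequality. The germ of $\rho_r$ at $v$ differs from that of $\pi_L$, so $\rho_r$ avoids $B$. As $\rho_r>\pi_L$, this gives the second inequality.

By \ref{P:mono}, every geodesic from $p$ to $\bar\gamma(r)$ lies between $\pi_L$ and $\pi_R$. So $\Gamma(p;\bar\gamma(r))$ is the edge from $p$ to $v$ followed by $\Gamma(v;\bar\gamma(r))$, and its final vertex has degree at least $2$. Let
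$$
A=\{r\in(r_0,t):\gamma(r)\text{ is not a local minimum of }\G(p;\cdot,r)\}.
$$
For $r\in A$ the final degree is exactly $2$, by Proposition \ref{P:minima}, so the network has type IIa. Hence $A\subset E_p$.

\textbf{Step 3: regularity.} Fix $\alpha\in(1/2,2/3)$ and $\delta>0$. Let $r\in(r_0+\delta,t)$ and $\sigma\in\{\lambda_r,\rho_r\}$, and put $\Delta(h)=\sigma(r)-\sigma(r-h)$. All these geodesics lie in one compact set. For $2h\le\delta$, apply \ref{P:shape} to the three terms of
$$
\L(\bar\sigma(r-2h);\bar\sigma(r))=\L(\bar\sigma(r-2h);\bar\sigma(r-h))+\L(\bar\sigma(r-h);\bar\sigma(r)).
$$
Since $2\alpha-1<1/3$, we obtain
$$
\frac{(2\Delta(h)-\Delta(2h))^2}{2h}\le Kh^{2\alpha-1},\qquad\text{and so}\qquad|\Delta(h)|\le\tfrac12|\Delta(2h)|+K'h^\alpha,
$$
with constants independent of $r$ and $h$. Iterating until the argument lies in $(\delta/2,\delta]$ gives $|\Delta(h)|\le K''h^\alpha$. By \eqref{E:squeeze}, $|\gamma(r)-\gamma(r-h)|\le K''h^\alpha$ as well. Together with \ref{P:opt}, this shows that
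$$
\phi(r):=\G(p;\bar\gamma(r))
$$
is locally $\beta$-H\"older on $(r_0,t)$ for every $\beta<1/3$.

\textbf{Step 4: $\phi$ is not constant.} Since $\pi_L<\gamma<\pi_R$, the limits of $\phi$ at $r_0$ and $t$ are $\G(p;v)$ and $\G(p;q)$. We have $\L(p;q)=\L(p;v)+\L(v;q)$ and $\G(v;q)=0$. So \ref{P:pinch} gives
$$
\G(p;q)<\G(p;v)+\G(v;q)=\G(p;v).
$$

\textbf{Step 5: $\phi$ takes countably many values outside $A$.} Fix a rational $\ell\in(r_0,t)$. By \eqref{E:squeeze} and \ref{P:mono}, the functions $r\mapsto\lambda_r(\ell)$ and $r\mapsto\rho_r(\ell)$ are monotone on $(\ell,t)$. By \ref{P:comp} and the continuity of $\gamma$, their values near a given $r$ lie among the finitely many positions of $\Gamma(v;\bar\gamma(r))$ at time $\ell$. So they are locally constant at each of their continuity points. Let $Q$ be the countable set of their discontinuities, over all rational $\ell$.

Take $r\in(r_0,t)\setminus(A\cup Q)$. By Lemma \ref{L:widen}, there is an optimizer $\tau$ for $(p;\bar\gamma(r))$ with $\tau_1\le\lambda_r$ and $\tau_2\ge\rho_r$ on $[r_0,r]$. Since $r\notin A$, Proposition \ref{P:minima} forces $\tau=(\lambda_r,\rho_r)$ near time $r$. Choose a rational $\ell\in(r_0,r)$ at which this equality holds. Since $r\notin Q$, we have $\tau(\ell)=(\lambda_{r'}(\ell),\rho_{r'}(\ell))$ for all $r'$ near $r$. Then
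$$
\tau|_{[s,\ell]}\oplus(\lambda_{r'},\rho_{r'})|_{[\ell,r']}
$$
is a disjoint pair from $p$ to $\bar\gamma(r')$. It follows $(p;\bar\gamma(r'))$-geodesics after time $\ell$, so
$$
\phi(r')\le\loss(\tau|_{[s,\ell]})\le\phi(r).
$$
Thus $r$ is a local maximum of $\phi$. Any value taken at a local maximum is the maximum of $\phi$ over some rational interval, so there are only countably many such values.

By Steps 4 and 5, $\phi(A)$ contains all but countably many points of a nondegenerate interval. By Step 3, $1=\dim\phi(A)\le\beta^{-1}\dim A$ for every $\beta<1/3$. Hence $\dim E_p\ge\dim A\ge1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exc}]
Part 3 follows from Propositions \ref{P:upper} and \ref{P:lower} and Lemma \ref{L:contain}.

For every $s$, the slice $\E_s=\{t:(s,t)\in\E\}$ contains $E_{(0,s)}$, so $\dim\E_s\ge1/3$. For fixed $s$, there is almost surely no $3$-star at time $s$, by \cite[Lemma 2.13]{DP} and stationarity. In that case $s\notin\hat T$, and no pair $(s,t)$ lies in $N$. So $\E_s\subset T$ by Lemma \ref{L:contain}, which proves part 2.

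For part 1, Lemma \ref{L:contain} gives $\dim\E\le\max(1+\dim T,\,1+\dim\hat T,\,\dim N)\le4/3$. If $\dim\E\le\delta$ for some $\delta\in[1,4/3)$, then Lemma \ref{L:slice}, applied to $(s,t)\mapsto s$, would give $\dim\E_s<1/3$ for almost every $s$. This contradicts the lower bound on the slices.
\end{proof}

\end{document}
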